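# On the topological Poincaré Lemma for reflexive differential forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p\in X$ be a normal complex space singularity. By a theorem of Jörder, closed reflexive $1$-forms are exact near $p$ if $X$ is locally algebraic and its first local intersection cohomology vanishes. First, we bound the failure of exactness on an arbitrary normal germ by a finer topological invariant, built from a cup product and from the resolution graphs in codimension two. This invariant can vanish while the intersection cohomology is arbitrarily large. Second, we show that the resulting criterion is optimal for surfaces: the invariant vanishes if and only if exactness holds for every normal complex structure on the given topological germ.

We then compute the failure of exactness in degree one for generic complex structures on surface germs. In degree two, we show that the topology of a surface singularity forces exactness precisely when the singularity is rational.

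**Contents.** 1. Introduction. 2. Complex spaces and closed one-forms. 3. Poincaré Lemma and the resolution graph. 4. Poincaré Lemma and the cup product. 5. On generic complex structures. 6. On the converse in higher dimensions.

## 1. Introduction

On a complex manifold, closed holomorphic forms of positive degree are locally exact. On a normal complex space $X$ of dimension $n\ge 2$, one can ask the same of *reflexive differential forms*, that is, of holomorphic forms on the smooth locus $X_{\rm sm}$. Their germs at $p\in X$ form a complex
$$(\star)\qquad 0\to\mathbb C\to\mathcal O_{X,p}\xrightarrow{d}\Omega^{[1]}_{X,p}\xrightarrow{d}\cdots\xrightarrow{d}\Omega^{[n]}_{X,p}\to0 .$$
We denote its cohomology in degree $i>0$ by $P^i(X_p)$, where $X_p$ is the space germ. These groups need not vanish, and they are not topological invariants [Jör14, Prop. 1.2]. The question of this paper is: which topological types of germs force them to vanish?

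### Degree one and the topology of $X$

The group $P^1(X_p)$ is known to vanish for

- isolated rational singularities [CF02, Prop. 2.5],
- locally algebraic klt spaces [GKP14, Thm. 5.4], and
- locally algebraic singularities whose local intersection cohomology $IH^1_{\rm loc}(p\in X,\mathbb Q)$ is zero [Jör14, Thm. 1.1].

Kebekus and Schnell [KS21] have since generalized the extension theorems behind the first two results to all rational singularities. To our knowledge, the third result remains the most general topological criterion. Our improvement of it uses the following invariant of surface singularities.

**Definition 1.1** (Core of a resolution graph). Let $\Gamma$ be the graph of a resolution of a normal surface singularity with simple normal crossing (snc) exceptional curve $\sum_{v\in\mathcal V}E_v$. Let $g_v$ be the genus of $E_v$. For $T\subset\mathcal V$, put $E_T=\sum_{w\in T}E_w$, and let $Z_T$ be the sum of the fundamental cycles of the connected components of $E_T$. A subset $S\subset\mathcal V$ with complement $T$ is *admissible* if
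$$(Z_T-E_T)\cdot E_v\le 2g_v-2\qquad\text{for all }v\in S.\tag{1.1}$$
The *core* of $\Gamma$ is the largest admissible subset, see Lemma 3.1. We write $\gamma(\Gamma)$ for the sum of the $g_v$ over the core.

Vertices of the core have positive genus, so $\gamma(\Gamma)=0$ exactly when the core is empty.

Now let $X$ have any dimension $n\geq 2$, and let $U$ be a small conical neighborhood of $p$. Then $H:=IH^1_{\rm loc}(p\in X,\mathbb Q)$ equals $H^1(U_{\rm sm},\mathbb Q)$. We use the following data.

- The dimension $b$ of $H$.
- The rank $r$ of the cup product $H\times H\to H^2(U_{\rm sm},\mathbb Q)$, meaning the codimension of $\{a\in H: a\cup H=0\}$.
- For each $(n-2)$-dimensional component $W$ of $U_{\rm sing}$, the resolution graph $\Gamma_W$ and the link $L_W$ of the transversal surface singularity at a general point of $W$, and the rank $r_W$ of the restriction $H\to H^1(L_W,\mathbb Q)$.

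We set
$$\tau(X_p):=\lfloor r/2\rfloor+\sum_W\min\{\gamma(\Gamma_W),\lfloor r_W/2\rfloor\}.$$

**Theorem 1.2** (Topological Poincaré Lemma in degree one, Section 4.2). *Let $p\in X$ be any normal complex space singularity. Then $\tau(X_p)$ depends only on the homeomorphism type of $X_p$, and*
$$\dim_{\mathbb C}P^1(X_p)\le\min\{\tau(X_p),\lfloor b/2\rfloor\}.$$

Jörder's theorem is the locally algebraic case with $b=0$.

**Corollary 1.3** (Section 4.2). *The complex $(\star)$ is exact in degree one in each of the following cases.*

1. *$b\le1$.*
2. *The cup product on $H$ is zero, and every $\Gamma_W$ has empty core.*
3. *$X_{\rm sing}$ has codimension at least three, and $IH^2_{\rm loc}(p\in X,\mathbb Q)=0$ or $H^2(\pi_1(U_{\rm sm}),\mathbb Q)=0$.*

For instance, (3) applies to isolated threefold singularities whose link has free fundamental group. These exist for every value of $b$ by [KK14]. The next statement extends [Jör14, Lem. 3.5] from surfaces to all dimensions and shows that the bound of Theorem 1.2 is attained.

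**Proposition 1.4** (Quasihomogeneous singularities, Section 4.3). *If $p\in X$ is normal and quasihomogeneous, then $\dim P^1(X_p)=b/2$.*

### Optimality for surfaces

In dimension two, every topological condition that guarantees exactness in degree one implies ours.

**Theorem 1.5** (Complete characterization in degree one, Section 3.3). *Let $p\in X$ be a normal surface singularity with resolution graph $\Gamma$. Then $\tau(X_p)=\gamma(\Gamma)$, and the following are equivalent.*

1. *$(\star)$ is exact in degree one for every normal germ homeomorphic to $X_p$.*
2. *The core of $\Gamma$ is empty.*

Suppose, for example, that the exceptional set of the minimal resolution is an irreducible curve of geometric genus $g\ge1$ with only nodes and $\kappa$ ordinary cusps. Then the topology forces exactness in degree one if and only if $\kappa>2g-2$.

### Dependence on the complex structure

If the core is non-empty, $P^1$ may vary with the complex structure. Its generic value can still be read from the graph. For a cycle $Z\ge0$, let $b_i(Z)$ be the Betti numbers of its support. Let $\chi(Z)=-Z\cdot(Z+K)/2$, where $K$ is the canonical class of the resolution. For $\nu=0,1$ put
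$$\mu_\nu(\Gamma):=\max_{Z\ge0}\bigl(b_0(Z)-\nu\, b_1(Z)-\chi(Z)\bigr).$$

**Theorem 1.6** (Generic complex structures, Section 5.3). *Every resolution graph $\Gamma$ carries complex structures that are generic in the sense of Definition 5.3. Each of them satisfies*
$$\dim P^1(X_p)=b-\mu_0(\Gamma)+\mu_1(\Gamma)\qquad\text{and}\qquad\dim P^2(X_p)\ge p_g(X_p),$$
*where $p_g$ is the geometric genus.*

The inequality gives a converse to the result of Campana and Flenner, and completes the answer to our question for surfaces.

**Theorem 1.7** (Complete characterization in degree two, Section 5.4). *For a normal surface singularity $p\in X$, the following are equivalent.*

1. *$(\star)$ is exact for every normal germ homeomorphic to $X_p$.*
2. *$(\star)$ is exact in degree two for every normal germ homeomorphic to $X_p$.*
3. *The singularity is rational.*

### Higher dimensions

For $n\ge3$ we do not obtain a necessary and sufficient condition. Section 6 gives a second topological criterion, which shows that the direct analog of Theorem 1.5 is false.

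**Proposition 1.8** (Section 6). *For every $n\ge3$ there is a normal germ $X_p$ of dimension $n$ with $\tau(X_p)>0$, such that $(\star)$ is exact in degree one for every normal germ homeomorphic to $X_p$.*

### 1.1. Outline of the paper

Section 2 describes closed reflexive $1$-forms in terms of a resolution. Section 3 determines the exceptional curves of a surface on which such forms can be non-zero. Section 4 proves Theorem 1.2 by showing that every class in $P^1$ is detected by the cup product or by a transversal surface. Section 5 treats generic complex structures, and Section 6 contains the second criterion.

## 2. Complex spaces and closed one-forms

### 2.1. Notation

We embed $X\subset\mathbb C^N$ near $p$ and fix a complex analytic Whitney stratification with open stratum $X_{\rm sm}$. By $U$ we mean the intersection of $X$ with a sufficiently small ball around $p$. It is a cone, compatibly with the strata. So the groups $H^k(U_{\rm sm})$ and the set of components of $U_{\rm sing}$ do not depend on the radius.

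**Fact 2.1** (Compare [Dur95, Lem. 1]). *If $X_{\rm sing}$ has codimension at least $c$, then $IH^k_{\rm loc}(p\in X,\mathbb Q)=H^k(U_{\rm sm},\mathbb Q)$ for $k<c$.*

Indeed, Deligne's formula [Bor84, Ch. V] builds the unshifted intersection complex from $\mathbb Q_{X_{\rm sm}}$ by derived direct images and truncations $\tau_{\le m}$ with $m\ge c-1$. Algebraicity plays no role here.

A closed reflexive $1$-form without periods has a primitive on $U_{\rm sm}$, which extends to $U$ by normality. This is the argument of [Jör14, Sect. 3.1]. It allows us to regard $P^1(X_p)$ as a subspace of $H_{\mathbb C}$.

Let $W$ be an $(n-2)$-dimensional component of $U_{\rm sing}$, with dense stratum $W^\circ$. Take $x\in W^\circ$ and a linear map $\ell:\mathbb C^N\to\mathbb C^{n-2}$ such that $\ell|_W$ is locally biholomorphic at $x$. By Thom's isotopy lemma, $X$ is homeomorphic near $x$ to the product of $W$ and the slice $X\cap\{\ell=\ell(x)\}$. The normalization $X_W$ of this slice germ is the *transversal surface singularity*. Since $W^\circ$ is connected, its link $L_W$ and the kernel of $H\to H^1(L_W,\mathbb Q)$ do not depend on the choices.

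**Fact 2.2** ([Gra62], [Mum61], [Neu81]).

1. *A connected, compact, negative definite snc curve on a smooth surface contracts to a normal point. The homeomorphism type of this germ is determined by the graph of the curve.*
2. *Suppose that the links of two normal surface singularities have isomorphic fundamental groups. Then their resolution graphs agree up to blowing up, or both are cyclic quotient singularities, or both are cusp singularities. In the last two cases all exceptional curves are rational.*

We fix a projective resolution $\pi:\tilde U\to U$ which is an isomorphism over $U_{\rm sm}$, and for which $E=\pi^{-1}(U_{\rm sing})_{\rm red}=\sum E_i$ is an snc divisor. We write $F=\pi^{-1}(p)_{\rm red}$. Cohomology with supports in $E$ gives an exact sequence
$$0\to H^1(\tilde U)\to H^1(U_{\rm sm})\to\bigoplus_i\mathbb Q\, E_i\to H^2(\tilde U)\to H^2(U_{\rm sm}),\tag{2.1}$$
in which $E_i$ is sent to its class $[E_i]$. We also use it with real and complex coefficients.

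### 2.2. Preparation: slicing exceptional divisors

**Construction 2.3.** Let $D\neq0$ be a real divisor supported on $E$. Let $W$ be an irreducible component of $\pi(\operatorname{Supp}D)$, of codimension $c\ge2$. Let $E_i$ be a component of $D$ that maps onto $W$, and let $G\subset E_i$ be any non-empty open set.

Choose a linear map $\ell:\mathbb C^N\to\mathbb C^{n-c}$ that is generically submersive on $W$. Shrink $G$ so that $\ell\circ\pi$ is submersive on $G$. We may also assume that each point of $\pi(G)$ is a smooth point of $\pi(\operatorname{Supp}D)$ at which $\ell|_W$ is locally biholomorphic. By Sard's theorem there is $y\in G$ such that $\ell(\pi(y))$ is a regular value of $\ell\circ\pi$ on $\tilde U$ and on all strata of $E$.

Put $x=\pi(y)$. For a small ball $B$ around $x$,
$$Y_0:=\pi^{-1}\bigl(B\cap\{\ell=\ell(x)\}\bigr)$$
is a $c$-dimensional manifold transversal to $E$. It contains the connected fiber $\pi^{-1}(x)$. The divisor $D|_{Y_0}$ is non-zero and supported in this fiber. Blowing up over $x$, we obtain a manifold $Y\to Y_0$, projective over $B$, such that
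$$\mathfrak m_x\mathcal O_Y=\mathcal O_Y(-M),\qquad M=\sum m_jM_j,$$
where $M$ has connected snc support. Let $A$ be a relatively ample line bundle on $Y$.

The first part of the next lemma is a form of the negativity lemma. The second is a positivity statement of the kind used in [BdFF12].

**Lemma 2.4.** *Let $D'=\sum d_jM_j$ be a non-zero real divisor on $Y$.*

1. *If $D'\cdot M_j\cdot A^{c-2}\le0$ for all $j$, then all $d_j$ are positive.*
2. *If $-D'$ is nef on every $M_j$, then $(-D')^{c-1}\cdot M>0$.*

*Proof.* The map from $Y$ to the blow-up of $B$ at $x$ is proper and generically injective. Its image therefore meets the exceptional divisor $\mathbb P^{N-1}$ in dimension $c-1$. The restriction of $\mathcal O_Y(-M)$ to $M_j$ is the pull-back of $\mathcal O(1)$. Hence $-M$ is nef on every $M_j$, we have $(-M)^{c-1}\cdot M>0$, and $M\cdot M_j\cdot A^{c-2}<0$ for some $j$.

Put $\varepsilon=\min d_j/m_j$ and $D''=D'-\varepsilon M$. This divisor is effective and omits a component of $M$.

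For (1), suppose that $\varepsilon\le0$. Then $D''\cdot M_j\cdot A^{c-2}\le0$ for all $j$. If $D''\ne0$, connectedness provides an omitted component that meets $D''$, and for it this number is positive. So $D'=\varepsilon M$ with $\varepsilon<0$. But then $D'\cdot M_j\cdot A^{c-2}>0$ for some $j$, a contradiction.

For (2), we have $\varepsilon>0$ by (1). Put $e_k=(-D')^k\cdot(-M)^{c-1-k}\cdot M$. As $D''$ is effective,
$$e_{k+1}=(-D')^k\cdot(-M)^{c-1-k}\cdot D'\ge\varepsilon\, e_k\qquad(0\le k\le c-2).$$
Thus $e_{c-1}\ge\varepsilon^{c-1}e_0>0$. ∎

### 2.3. Closed reflexive one-forms on a resolution

Item (2) below is known for isolated singularities [SvS85] and for singularities of codimension at least three [Fle88]. The use of the polar divisor in its proof is classical, compare [Per22].

**Proposition 2.5.** *Let $\alpha$ be a closed reflexive $1$-form on $U$.*

1. *The classes $[E_i]$ are linearly independent, and $H^1(\tilde U,\mathbb Q)=H$.*
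2. *The form $\alpha$ extends holomorphically to $\tilde U$.*
3. *Its class in $P^1(X_p)$ is non-zero if and only if it has non-zero pull-back under some map $C\to F$ from a smooth projective curve.*
4. *$P^1(X_p)\cap\overline{P^1(X_p)}=0$ in $H_{\mathbb C}$.*
5. *$P^1(X_p)=\ker\bigl(H^1(F,\mathbb C)\to(R^1\pi_*\mathcal O_{\tilde U})_p\bigr)$.*

*Proof.* (1) If $D\ne0$ and $[D]=0$, then the pull-back of $D$ to the manifold $Y$ of Construction 2.3 contradicts Lemma 2.4(2). The second assertion follows from (2.1).

(2) The coherent sheaf $\Omega^{[1]}_U/\pi_*\Omega^1_{\tilde U}$ is supported on $U_{\rm sing}$, so $\alpha$ is meromorphic on $\tilde U$. By (1) its cohomology class extends to $\tilde U$. On a small polydisc minus $E$ we thus have $\alpha=df$, and the Laurent expansion shows that $f$ is meromorphic. These primitives differ locally by constants, so they have a common polar divisor $D\ge0$.

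Suppose that $D\ne0$. Apply Construction 2.3 with $G$ disjoint from the indeterminacy loci of the primitives. Their pull-backs to $Y$ then have a non-zero polar divisor $D'\geq 0$, supported on $M$. On each component $M_j$ of $D'$, their leading coefficients glue to a non-zero section of $\mathcal O_Y(D')|_{M_j}$. Hence $D'\cdot M_j\cdot A^{c-2}\ge0$ for these $j$. For the other $j$ the same inequality is clear. This contradicts Lemma 2.4(1), applied to $-D'$.

(3) An exact form vanishes on all curves in $F$. Conversely, suppose that $\alpha$ does so. Since $F$ is projective, $\alpha$ restricts to zero on $F_{\rm sm}$, so its local primitives are locally constant on $F$. The primitives that vanish on $F$ glue to a function near $F$. By normality this function comes from $\mathcal O_{X,p}$.

(4) If $[\alpha]=[\bar\beta]$ for a closed reflexive form $\beta$, then this equality holds in $H^1(\tilde U,\mathbb C)$ by (1). The Hodge decomposition shows that $\alpha$ vanishes on every curve $C\to F$. Now use (3).

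(5) Push forward $0\to\mathbb C\to\mathcal O_{\tilde U}\to d\mathcal O_{\tilde U}\to0$ and use (2). ∎

## 3. Poincaré Lemma and the resolution graph

Let $\Gamma$ be as in Definition 1.1. A *realization* of $\Gamma$ is a germ $\tilde X$ of a smooth surface along an snc curve $E$ with graph $\Gamma$. By Fact 2.2(1) it resolves a normal germ $X_p$.

### 3.1. The core as an obstruction

By [Art66], $Z_T$ is the smallest cycle $Z\ge E_T$ supported on $E_T$ with $Z\cdot E_w\le0$ for all $w\in T$.

**Lemma 3.1.** *There is a largest admissible subset of $\mathcal V$. It is obtained from $S=\mathcal V$ by repeatedly deleting the vertices that violate (1.1).*

*Proof.* Let $T'\subset T$. The part of $Z_T$ supported on $E_{T'}$ has non-positive degree on each $E_w$ with $w\in T'$. Hence $Z_{T'}-E_{T'}\le Z_T-E_T$. So inequality (1.1) for a given vertex persists when $S$ is enlarged. The deletion process therefore never removes a vertex of an admissible set, and it ends with an admissible set. ∎

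**Lemma 3.2.** *Let $\alpha$ be a closed holomorphic $1$-form on a realization of $\Gamma$. Then $S=\{v:\alpha|_{E_v}\ne0\}$ is admissible. In particular, $\dim P^1(X_p)\le\gamma(\Gamma)$.*

*Proof.* We may assume that $S\ne\emptyset$. Let $T$ be its complement, and write $Z_T=\sum z_wE_w$. Near $E_T$, the local primitives of $\alpha$ that vanish on $E_T$ glue to a holomorphic function $f$. By the identity theorem, $f$ is nowhere locally zero.

Write $\operatorname{div}f=Z+R$, where $Z\ge E_T$ is supported on $E_T$ and $R\ge0$ has no component in $E_T$. Then $Z\cdot E_w=-R\cdot E_w\le0$ for $w\in T$, so $Z\ge Z_T$.

Let $v\in S$ and $w\in T$. At each point of $E_v\cap E_w$, the function $f|_{E_v}$ vanishes to order at least $z_w$. So $\alpha|_{E_v}$ vanishes there to order at least $z_w-1$. This form has $2g_v-2$ zeros in total, which gives (1.1).

By Proposition 2.5(2) and (3), restriction now embeds $P^1(X_p)$ into the sum of the spaces $H^0(E_v,\Omega^1_{E_v})$ over the core. ∎

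### 3.2. Plumbing closed one-forms

**Fact 3.3** ([MS93]). *For $g\ge1$, every partition of $2g-2$ is the list of zero orders of a holomorphic $1$-form on some curve of genus $g$.*

**Proposition 3.4.** *For every admissible set $S$, some realization of $\Gamma$ carries a closed holomorphic $1$-form $\alpha$ with $\{v:\alpha|_{E_v}\neq0\}=S$.*

The part of the construction away from $S$ follows the standard method for realizing a cycle by a function, which goes back to Winters [Win74].

*Proof.* Let $T$ be the complement of $S$. Write $Z_T=\sum z_vE_v$, with $z_v=0$ for $v\in S$. For each vertex $v$ we construct

- a curve $C_v$ of genus $g_v$, with distinct points $q_e$ indexed by the edges $e$ at $v$,
- a line bundle $N_v$ on $C_v$ of degree $E_v^2$, with a closed holomorphic $1$-form $\alpha_v$ on its total space, and
- coordinates $(x,y)$ on the total space, centered at each $q_e$, in which the zero section is $\{y=0\}$.

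If $e$ joins $v$ to $u$, we require that in these coordinates
$$\alpha_v=\begin{cases}d(x+y)&\text{if }u,v\in S,\\ d(x^{z_u}y^{z_v})&\text{otherwise.}\end{cases}\tag{3.1}$$

*Step 1: vertices $v\in S$.* By (1.1) and Fact 3.3, we can choose $C_v$, the points $q_e$ and a holomorphic form $\beta_v\ne0$ whose order at $q_e$ is $z_u-1$ if $u\in T$, and $0$ if $u\in S$. Take any $N_v$ of the right degree, and let $\alpha_v$ be the pull-back of $\beta_v$. Let $y$ be a linear fiber coordinate near $q_e$. If $u\in T$, choose a coordinate $x$ on $C_v$ with $\beta_v=d(x^{z_u})$. If $u\in S$, choose a coordinate $s$ on $C_v$ with $\beta_v=ds$, and put $x=s-y$.

*Step 2: vertices $v\in T$.* Choose $C_v$ and the $q_e$ arbitrarily. Choose an effective divisor $R_v$ of degree $-Z_T\cdot E_v\ge0$ avoiding the $q_e$. Then
$$\Delta_v=R_v+\sum_e z_{u}\,q_e,$$
where $u$ denotes the other end of $e$, has degree $-z_vE_v^2$. As $\operatorname{Pic}^0(C_v)$ is divisible, there is $N_v$ of degree $E_v^2$ with $N_v^{-z_v}\cong\mathcal O(\Delta_v)$. The section with divisor $\Delta_v$ is a function $f_v$ on the total space, homogeneous of degree $z_v$ on the fibers. Near $q_e$ we absorb a root of a unit into the fiber coordinate, so that $f_v=x^{z_u}y^{z_v}$. Put $\alpha_v=df_v$.

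*Step 3: gluing.* Choose $\varepsilon>0$ such that the closed bidiscs $\{|x|,|y|\le\varepsilon\}$ lie in the charts and are pairwise disjoint. From each chart remove the compact set $\{|x|\le\varepsilon,\ |y|=\varepsilon\}$. For each edge, identify the two open bidiscs by $(x,y)\mapsto(y,x)$. This map sends every remaining boundary point of a bidisc to a removed point, so the glued surface is Hausdorff.

The zero sections form an snc curve with graph $\Gamma$. By (3.1), the $\alpha_v$ glue to a closed form. It restricts to $\beta_v$ on $C_v$ for $v\in S$, and to zero for $v\in T$. ∎

**Corollary 3.5.** *The number $\gamma(\Gamma)$ depends only on the fundamental group of the link.*

*Proof.* By Lemma 3.2 and Proposition 3.4, a vertex $v$ lies in the core exactly when some realization carries a closed form that is non-zero on $E_v$. Blowing up a point, or contracting a smooth rational $(-1)$-curve, does not change the space of closed holomorphic $1$-forms. So $\gamma$ is invariant under blowing up the graph. Now apply Fact 2.2(2). ∎

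### 3.3. Proof of Theorem 1.5

By negative definiteness, the $[E_v]$ span $H^2(\tilde U,\mathbb Q)=H^2(E,\mathbb Q)$. So (2.1) and Proposition 2.5(1) give $r=0$, as observed by Sullivan [Sul75]. The only component of the singular locus is $W=\{p\}$, and $r_W=b\ge2\sum g_v\ge2\gamma(\Gamma)$. Hence $\tau(X_p)=\gamma(\Gamma)$.

If the core is empty, Corollary 3.5 and Lemma 3.2 give $P^1=0$ for every homeomorphic normal germ. Otherwise, apply Proposition 3.4 to the core. The resulting germ is homeomorphic to $X_p$ by Fact 2.2(1), and it has $P^1\ne0$ by Proposition 2.5(3). ∎

**Example 3.6.** Consider the curve with nodes and $\kappa$ cusps from the introduction. Resolving a node adds one rational curve, whose fundamental cycle is reduced. Resolving a cusp adds a rational chain with self-intersections $(-2,-1,-3)$ and fundamental cycle $(1,2,1)$, and the strict transform meets the middle curve. Thus (1.1) for the strict transform reads $\kappa\le2g-2$.

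If $\kappa=2g-2$, the cusps determine the divisor of the restricted form, so $\dim P^1\le1$ while $\gamma=g$. A positive bound $\gamma$ therefore need not be attained on a given graph.

## 4. Poincaré Lemma and the cup product

We return to arbitrary dimension $n\geq 2$.

### 4.1. Topological invariance

**Lemma 4.1.** *The space $H$ with its cup product, and the number $\tau(X_p)$, depend only on the homeomorphism type of $X_p$.*

*Proof.* For an open set $O\subset X$, let $O_{\rm man}\supset O_{\rm sm}$ be the locus where $O$ is a topological manifold. The difference $O_{\rm man}\setminus O_{\rm sm}$ is closed in this manifold and has real codimension at least four. By Poincaré duality, $H^k(O_{\rm man})=H^k(O_{\rm sm})$ for $k\le2$. This proves the first assertion. It also shows that the sheaf $\mathcal H=R^1j_*\mathbb Q$, for the inclusion $j:X_{\rm sm}\to X$, is preserved by homeomorphisms.

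The closed support of the constructible sheaf $\mathcal H$ is an analytic subset of $X_{\rm sing}$. Its $(n-2)$-dimensional components are the $W$ with $H^1(L_W,\mathbb Q)\ne0$. The other $W$ contribute nothing to $\tau$. Homeomorphisms of analytic sets preserve irreducible components [GL83, Lem. A.8]. So a homeomorphism $h:X_p\to X'_{p'}$ of normal germs matches these components $W$ with the corresponding components $W'$.

Choose $x\in W^\circ$ near $p$ with $h(x)\in W'^\circ$. The map $H\to\mathcal H_x$ has rank $r_W$, whence $r_W=r_{W'}$. The local fundamental group of $X\setminus W$ at $x$ is $\pi_1(L_W)$, whence $\gamma(\Gamma_W)=\gamma(\Gamma_{W'})$ by Corollary 3.5. ∎

### 4.2. Topological Poincaré Lemma in degree one

**Proposition 4.2.** *Let $0\ne a\in P^1(X_p)$ satisfy $a\cup\bar a=0$ in $H^2(U_{\rm sm},\mathbb C)$. Then $U_{\rm sing}$ has an $(n-2)$-dimensional component $W$ such that $a|_{L_W}\ne0$.*

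*Proof.* After shrinking $U$, represent $a$ by a closed holomorphic form $\alpha$ on $\tilde U$. The real $(1,1)$-form
$$\theta=\sqrt{-1}\,\alpha\wedge\bar\alpha$$
is closed and semipositive, and $\theta\wedge\theta=0$. By (2.1) we have $[\theta]=-[D]$ for a real divisor $D$ supported on $E$. By Proposition 2.5(3), $\theta$ has positive integral over some compact curve, so $D\ne0$.

Apply Construction 2.3 to $D$. If $c=2$, then $W$ is a component of $U_{\rm sing}$, and we choose $G$ over $W^\circ$. The pull-back $D'$ of $D$ to $Y$ is non-zero and supported on $M$. The class of $-D'$ is represented by the pull-back of $\theta$, so it is nef on every $M_j$. Lemma 2.4(2) yields
$$\int_M\theta^{c-1}>0 .$$
Since $\theta\wedge\theta=0$, this forces $c=2$. Thus $Y$ resolves $X_W$, and $\alpha$ is non-zero on one of its exceptional curves. By Proposition 2.5(3) for $X_W$, the class $a|_{L_W}$ is non-zero. ∎

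*Proof of Theorem 1.2.* Invariance is Lemma 4.1, and the bound $\lfloor b/2\rfloor$ follows from Proposition 2.5(4).

Let $P_W$ be the image of $P^1(X_p)$ in $H^1(L_W,\mathbb C)$. It lies in $P^1(X_W)$, so $\dim P_W\le\gamma(\Gamma_W)$ by Lemma 3.2. Moreover, $P_W\cap\overline{P_W}=0$, and both spaces lie in the image of $H_{\mathbb C}$. Hence $2\dim P_W\le r_W$.

Let $P_0$ be the kernel of $P^1(X_p)\to\bigoplus_WP_W$. For $0\ne a\in P_0$, Proposition 4.2 gives
$$0\neq a\cup\bar a=-2\sqrt{-1}\,\operatorname{Re}a\cup\operatorname{Im}a.$$
So $a\mapsto\operatorname{Re}a$ embeds $P_0$ into the quotient of $H_{\mathbb R}$ by the radical of the cup product. Thus $2\dim P_0\le r$. Adding these bounds gives $\dim P^1(X_p)\le\tau(X_p)$. ∎

*Proof of Corollary 1.3.* Items (1) and (2) are immediate. In (3) there is no component $W$. The cup product takes values in $IH^2_{\rm loc}$ by Fact 2.1, and it factors through $H^2(\pi_1(U_{\rm sm}),\mathbb Q)$. So (2) applies. ∎

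### 4.3. Proof of Proposition 1.4

The germ $X_p$ is the germ at the vertex of a normal variety $V=\operatorname{Spec}R$, with $R$ positively graded, see [Jör14, Sect. 2.2]. The action of $\mathbb R_{>0}$ shows that $H^1(V_{\rm sm},\mathbb Q)=H$.

The variety $\overline V=\operatorname{Proj}R[t]$, with $\deg t=1$, is normal, and $\overline V\setminus V=\operatorname{Proj}R$ is irreducible. Let $V'\to\overline V$ be a projective resolution as in Section 2.1. The complement of $V_{\rm sm}$ in $V'$ consists of exceptional divisors and one further prime divisor $D_\infty$.

Consider a linear relation among the classes of these divisors. Intersecting with the $(n-1)$-st power of an ample class from $\overline V$ shows that $D_\infty$ does not occur in it. The relation is then trivial by Proposition 2.5(1), applied locally on $\overline V$. The analog of (2.1) gives $H^1(V',\mathbb Q)=H$.

Holomorphic $1$-forms on $V'$ are closed, and their classes span a subspace of dimension $b/2$. Hence $\dim P^1(X_p)\ge b/2$. Equality follows from Proposition 2.5(4). ∎

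If such a singularity is isolated and $n\ge3$, we obtain $\dim P^1=\tau=b/2$. Cones over $C\times\mathbb P^{n-2}$, for curves $C$, realize every value.

## 5. On generic complex structures

Let $\tilde X$ be a realization of $\Gamma$, with contraction $\pi:\tilde X\to X$. For a cycle $Z\ge0$ with support $|Z|$, we write $\omega_Z=\Omega^2_{\tilde X}(Z)/\Omega^2_{\tilde X}$. We denote the natural map $H^1(|Z|,\mathbb C)\to H^1(\mathcal O_Z)$ by $\Phi_Z$.

### 5.1. Preparation: duality and pole orders

Let $q\in E_v$ be a smooth point of $E$. Choose coordinates $(x,y)$ centered at $q$, with $E=\{y=0\}$, defined near the disc $E'=\{|x|\le1,\ y=0\}$. Let $E''$ be the closure of $E\setminus E'$, and put
$$\mathbb S=E'\cap E'',\qquad\mathbb T=\{|x|=1,\ |y|=\varepsilon\}$$
for small $\varepsilon>0$. For a sheaf $\mathcal G$ on $E$, let $\delta:H^0(\mathbb S,\mathcal G)\to H^1(E,\mathcal G)$ be the Mayer–Vietoris boundary map.

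**Fact 5.1** (Serre duality in residue form, see [Lau72] and [NN20, Sect. 2.2]). *For a vector bundle $\mathcal E$ on $\tilde X$, the spaces $H^1(\mathcal E|_Z)$ and $H^0(\mathcal E^*\otimes\omega_Z)$ are dual, compatibly with enlarging $Z$. Up to a non-zero constant, $\langle\delta u,\eta\rangle=\int_{\mathbb T}u\,\eta$. Moreover, $p_g=\dim\,\Omega^{[2]}_{X,p}/(\pi_*\Omega^2_{\tilde X})_p$.*

We combine this with the following consequence of Laurent expansion. If $\zeta$ is a $2$-form near $\mathbb S$ with at most a pole along $E$, then
$$\int_{\mathbb T}x^ky^l\zeta=0\ \text{ for all }k\in\mathbb Z,\ l\ge0\quad\Longrightarrow\quad\zeta\text{ has no pole.}\tag{5.1}$$

**Lemma 5.2.** *There is a cycle $Z_0\ge E$, depending only on $\Gamma$, with the following property. On every realization, for $i=1,2$ and all $Z\ge0$, the polar cycle of each global section of $\Omega^i_{\tilde X}(Z)/\Omega^i_{\tilde X}$ is at most $Z_0$.*

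*Proof.* Let $Z'=\sum z_vE_v$ be such a polar cycle. If $z_v>0$, the leading term is a non-zero section of $\Omega^i_{\tilde X}(Z')|_{E_v}$. The conormal sequence of $E_v$ then gives $-Z'\cdot E_v\le2g_v-E_v^2$. Hence $-Z'^2\le\sum z_v(2g_v-E_v^2)$. By negative definiteness only finitely many cycles satisfy this. ∎

By duality and the theorem on formal functions, $(R^1\pi_*\mathcal O_{\tilde X})_p=H^1(\mathcal O_{Z_0})$. Proposition 2.5(5) becomes
$$P^1(X_p)=\ker\Phi_{Z_0}.\tag{5.2}$$
We also put $\mathcal F=\Omega^1_{\tilde X}(Z_0)/\Omega^1_{\tilde X}(-Z_0)$.

### 5.2. Generic realizations

A *deformation* of $\tilde X$ is a holomorphic submersion $\lambda:\mathcal X\to\Delta$ onto a disc, with a relative snc divisor proper over $\Delta$, whose central fiber is $(\tilde X,E)$. Its fibers are realizations of $\Gamma$. The following definition is modeled on that of Nagy and Némethi [NN20, Sect. 3], which rests on Laufer's deformation theory [Lau73].

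**Definition 5.3.** A realization is *generic* if, in each of its deformations, the numbers
$$h^0(\mathcal F),\qquad h^0(\mathcal O_Z),\qquad\operatorname{rk}\Phi_Z\qquad(0<Z\le Z_0)$$
are constant near $0\in\Delta$.

**Lemma 5.4.** *Every realization becomes generic after finitely many arbitrarily small deformations.*

*Proof.* The numbers $h^0$ are upper semicontinuous. If they are constant, Grauert's base change theorem shows that the spaces $H^1(\mathcal O_Z)$ form vector bundles on $\Delta$. The maps $\Phi_Z$ are then holomorphic bundle maps, so their ranks are lower semicontinuous. A non-generic realization therefore has arbitrarily small deformations on which the pair
$$\Bigl(h^0(\mathcal F)+\sum_Zh^0(\mathcal O_Z),\ \sum_Z\dim\ker\Phi_Z\Bigr)\in\mathbb N^2$$
is lexicographically smaller. This can happen only finitely often in succession. ∎

**Lemma 5.5.** *Let $\tilde X$ be generic. Let $\mathcal G$ be one of the sheaves $\mathcal F$, $\mathcal O_Z$ or $\mathcal O_Z/\mathbb C_{|Z|}$, where $0<Z\le Z_0$. Let $\xi$ be one of the vector fields*
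$$x^ky^l\,\partial_x,\qquad x^ky^{l}\,y\partial_y\qquad(k\in\mathbb Z,\ l\ge0)$$
*near $\mathbb S$. Then the Lie derivative of every $s\in H^0(E,\mathcal G)$ satisfies $\delta(\mathcal L_\xi s)=0$.*

*Proof.* Take the germs of $\tilde X\times\mathbb C$ along $E'\times\{0\}$ and $E''\times\{0\}$. Glue them near $\mathbb S\times\{0\}$ by $(z,t)\mapsto(\exp(t\xi)z,t)$. Since $\xi$ is tangent to $E$, this is a deformation $\lambda:\mathcal X\to\Delta$ of $\tilde X$.

We claim that $s$ extends to a section of the corresponding relative sheaf. For $\mathcal F$ and $\mathcal O_Z$ this follows from the constancy of $h^0$ and base change. In the remaining case, let $\mathcal Z$ be the relative cycle, and consider the exact sequence
$$\lambda_*\mathcal O_{\mathcal Z}\to\lambda_*(\mathcal O_{\mathcal Z}/\lambda^{-1}\mathcal O_\Delta)\to H^1(|Z|,\mathbb C)\otimes\mathcal O_\Delta\to R^1\lambda_*\mathcal O_{\mathcal Z}.$$
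The last arrow is a bundle map of constant rank. So the class of $s$ in $\ker\Phi_Z$ extends to a section of its kernel, which we lift to the second term. On the central fiber, this lift differs from $s$ by a section of $\mathcal O_Z$, and such sections extend. This proves the claim.

The extension consists of holomorphic families of sections $s'_t$ over $E'$ and $s''_t$ over $E''$, with $s''_t=\exp(t\xi)^*s'_t$ along $\mathbb S$. Differentiating at $t=0$ gives $\mathcal L_\xi s=\dot s''_0-\dot s'_0$, which lies in the kernel of $\delta$. ∎

### 5.3. Proof of Theorem 1.6

Generic realizations exist by Lemma 5.4. Let $\tilde X$ be one.

*Degree one.* Put $Q_0=H^0(\omega_{Z_0})$, and let $Q_1\subset Q_0$ be the annihilator of the image of $\Phi_{Z_0}$. By (5.2),
$$\dim P^1(X_p)=b-\dim Q_0+\dim Q_1 .$$
It remains to prove the following claim. For $\nu=0$ and rational homology sphere links, it is [NN20, Thm. A(c)].

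**Claim 5.6.** $\dim Q_\nu=\mu_\nu(\Gamma)$ for $\nu=0,1$.

*Proof of the claim.* For any $Z\ge0$, Lemma 5.2 identifies $H^0(\omega_Z)$ with a subspace of $Q_0$. The restriction $H^1(E,\mathbb C)\to H^1(|Z|,\mathbb C)$ is surjective by Mayer–Vietoris. So $Q_1\cap H^0(\omega_Z)$ is the annihilator of the image of $\Phi_Z$, and
$$\dim\bigl(Q_\nu\cap H^0(\omega_Z)\bigr)=h^0(\mathcal O_Z)-\chi(Z)-\nu\operatorname{rk}\Phi_Z\ \ge\ b_0(Z)-\chi(Z)-\nu\, b_1(Z).\tag{5.3}$$
This gives $\dim Q_\nu\ge\mu_\nu$.

Now let $Z=\sum z_vE_v\le Z_0$ be the polar cycle of a general element $\eta\in Q_\nu$. Then $Q_\nu\subset H^0(\omega_Z)$. It suffices to prove equality in (5.3) for this $Z$, and we may assume that $Z\neq0$.

Let $f$ be a global section of $\mathcal O_Z$ if $\nu=0$, and of $\mathcal O_Z/\mathbb C$ if $\nu=1$. Take $q\in E_v\subset|Z|$ as in Section 5.1, and $\xi$ as in Lemma 5.5. Then $\xi(f)$ is a section of $\mathcal O_Z$ over $\mathbb S$. By Lemma 5.5, its class in $H^1(\mathcal O_Z)$ is zero if $\nu=0$, and lies in the image of $\Phi_Z$ if $\nu=1$. In both cases $\int_{\mathbb T}\xi(f)\,\eta=0$.

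By (5.1), the forms $(\partial_xf)\eta$ and $(y\partial_yf)\eta$ have no pole along $E_v$. Since $\eta$ has a pole of order exactly $z_v$, we get
$$\partial_xf\equiv y\partial_yf\equiv0\pmod{y^{z_v}}.$$
So the local representatives of $f$ are locally constant away from the nodes of $E$. They are also constant near the nodes, by continuity and because $Z$ has no embedded points.

For $\nu=0$ this shows that $h^0(\mathcal O_Z)=b_0(Z)$. For $\nu=1$ it shows that $H^0(\mathcal O_Z/\mathbb C)=0$, so that $h^0(\mathcal O_Z)=b_0(Z)$ and $\Phi_Z$ is injective. Hence equality holds in (5.3). ∎

*Degree two.* By the last assertion of Fact 5.1, the inequality $\dim P^2(X_p)\ge p_g$ follows from the next claim.

**Claim 5.7.** *For every $\alpha\in\Omega^{[1]}_{X,p}$, the form $d\alpha$ is holomorphic on $\tilde X$.*

*Proof of the claim.* By Lemma 5.2, $\alpha$ is a section of $\Omega^1_{\tilde X}(Z_0)$, so it defines a section of $\mathcal F$. The wedge product gives a pairing $\mathcal F\otimes\mathcal F\to\omega_{2Z_0}$. Lemma 5.5 and Fact 5.1 therefore yield $\int_{\mathbb T}\mathcal L_\xi\alpha\wedge\alpha=0$.

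Contracting the identity $d\alpha\wedge\alpha=0$ with $\xi$ gives $\iota_\xi d\alpha\wedge\alpha=-\alpha(\xi)\,d\alpha$. With Cartan's formula we obtain
$$\mathcal L_\xi\alpha\wedge\alpha=d\bigl(\alpha(\xi)\,\alpha\bigr)-2\,\alpha(\xi)\,d\alpha .$$
By Stokes' theorem, $\int_{\mathbb T}\alpha(\xi)\,d\alpha=0$ for all $\xi$ as in Lemma 5.5.

Write $\alpha=f_1\,dx+f_2\,dy/y$. By (5.1), neither $f_1\,d\alpha$ nor $f_2\,d\alpha$ has a pole along $E_v$. If $d\alpha$ had a pole there, then $f_1$ and $f_2$ would be holomorphic and divisible by $y$. But then $\alpha$, and hence $d\alpha$, would be holomorphic along $E_v$. This contradiction proves the claim and Theorem 1.6. ∎

**Example 5.8.** Let $\Gamma$ have one vertex, of genus $g$ and self-intersection $-e$. Then $\chi(kE)=\sum_{j=0}^{k-1}(je+1-g)$, and the generic value of $\dim P^1$ is
$$\max\Bigl\{0,\ g-\sum_{j\ge1}\max\{0,\,g-1-je\}\Bigr\}.$$
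For $g=5$ and $e=1$ this is zero. A quasihomogeneous realization of the same graph has $\dim P^1=5$ by Proposition 1.4. So exactness depends on the complex structure already in degree one.

### 5.4. Proof of Theorem 1.7

Rationality depends only on the graph [Art66]. By Fact 2.2(2), it then depends only on the homeomorphism type. So (3) implies (1) by [CF02, Prop. 2.5], which states that closed reflexive forms of degrees one and two on isolated rational singularities are locally exact. Clearly (1) implies (2).

If $X_p$ is not rational, a generic realization of its graph gives a homeomorphic germ with $p_g>0$. By Theorem 1.6 this germ has $P^2\ne0$. So (2) implies (3). ∎

**Remark 5.9.** For $n\ge3$, no topological condition that holds at smooth points implies exactness in degree two. Indeed, let $X$ come from a generic realization of the graph of $\{x^2+y^3+z^7=0\}$. It is not rational, and its link is an integral homology sphere. By the double suspension theorem [Can79], $X\times\mathbb C^{n-2}$ is a topological manifold. The pull-back of a non-exact $2$-form on $X$ is closed and non-exact, as restriction to $X_{\rm sm}\times\{0\}$ shows.

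## 6. On the converse in higher dimensions

Let $\mathcal K\subset\Lambda^2H$ be the kernel of the cup product. We say that $\mathcal K$ *splits* if there is a decomposition $H_{\mathbb C}=H'\oplus H''$ into non-zero subspaces such that $\mathcal K_{\mathbb C}$ is the sum of its intersections with $\Lambda^2H'$, $H'\otimes H''$ and $\Lambda^2H''$. By Lemma 4.1 this is a topological condition.

**Proposition 6.1** (A second topological criterion). *Let $p\in X$ be a normal singularity. If $\mathcal K$ does not split, then $P^1(X_p)=0$.*

*Proof.* Pass to the limit over $U$ in (2.1). Then $H=H^1(F,\mathbb Q)$, and $\mathcal K$ is the preimage, under the cup product of $F$, of a subspace of $H^2(F,\mathbb Q)$ spanned by Chern classes of line bundles.

We use Deligne's mixed Hodge structures on the cohomology of the projective scheme $F$, see [PS08]. Each line bundle on $F$ is a difference of two pull-backs of $\mathcal O(1)$ from projective spaces. Its Chern class therefore defines a morphism $\mathbb Q(-1)\to H^2(F)$. The cup product is also a morphism, so $\mathcal K$ is a mixed Hodge substructure of $\Lambda^2H$.

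Deligne's bigrading is functorial and compatible with tensor products. On $H$ it reads $H_{\mathbb C}=I^{1,0}\oplus I^{0,1}\oplus I^{0,0}$. If $P^1(X_p)\ne0$, Proposition 2.5(3) provides a smooth projective curve $C\to F$ for which $H^1(F)\to H^1(C)$ is non-zero. Hence $I^{1,0}$ and $I^{0,1}$ are non-zero, and $\mathcal K$ splits with $H'=I^{1,0}$ and $H''=I^{0,1}\oplus I^{0,0}$. ∎

*Proof of Proposition 1.8.* The seven-dimensional subspaces of $\Lambda^2\mathbb C^6$ form a Grassmannian of dimension $56$. Decompositions $\mathbb C^6=H'\oplus H''$ with $\dim H'=1,2,3$ depend on $10$, $16$ and $18$ parameters. The three summands of $\Lambda^2\mathbb C^6$ then have dimensions $(0,5,10)$, $(1,8,6)$ and $(3,9,3)$, respectively. Subspaces of $\mathbb C^m$ depend on at most $\lfloor m^2/4\rfloor$ parameters. So the split subspaces form a constructible set of dimension at most $42$. Rational points are Zariski dense in the Grassmannian, so some seven-dimensional $\mathcal K_0\subset\Lambda^2\mathbb Q^6$ does not split.

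Let $\Pi$ be a group with six generators and eight relators. Choose the relators to be products of commutators whose classes in $\Lambda^2\mathbb Z^6$ span the annihilator of $\mathcal K_0$ over $\mathbb Q$. On the presentation complex, evaluating a cup product on a $2$-cell is pairing with the class of its relator. So the kernel of the cup product is $\mathcal K_0$. This kernel is the same for all connected CW complexes with fundamental group $\Pi$, because $H^2(\Pi,\mathbb Q)$ injects into their second cohomology.

By [KK14, Thm. 1], every finitely presented group is the fundamental group of the link of an isolated threefold singularity. Choose such a singularity for $\Pi$, normalize it, and take the product with $\mathbb C^{n-3}$. The resulting germ has $\mathcal K=\mathcal K_0$. Its cup product is non-zero and alternating, so $r\ge2$ and $\tau>0$. By Proposition 6.1, every normal germ homeomorphic to it has $P^1=0$. ∎
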